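\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[text={6.5in,9.0in},centering]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}_1}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}

\title{Exact spatial decorrelation of the Airy$_1$ process}
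\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact large-distance behavior of the covariance of the Airy$_1$
process, the universal long-time limit of KPZ growth from a flat profile:
\[
\Cov[\A(x/2),\A(0)]\sim 2^{-67/12}e^{9/2+\zeta'(-1)}\,x^{-81/16}
\exp\Big(-\frac{x^3}{6}+\frac43x^{3/2}-4x^{3/4}\Big),\qquad x\to\infty .
\]
The cubic term is due to Basu, Busani and Ferrari. The two further terms in the
exponent come from the lower tail of the process. We also find the leading
correction to independence in the two-point distribution, which is the flat
counterpart of Widom's theorem for the Airy$_2$ process, and the exact
asymptotics of the joint cumulants of every order. The proofs use a
factorization of the multi-point distributions through a Schr\"odinger operator
with a Painlev\'e~II potential.
\end{abstract}

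\tableofcontents

\section{Introduction}

Consider the Cole--Hopf solution of the Kardar--Parisi--Zhang (KPZ) equation
with flat initial profile,
\begin{equation}\label{E:kpz}
\partial_th=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2+\xi,\qquad h(0,\cdot)=0,
\end{equation}
where $\xi$ is space--time white noise. By \cite{MQR,QS,Wu}, in the sense of
finite-dimensional distributions,
\begin{equation}\label{E:limit}
t^{-1/3}\big(h(t,t^{2/3}x)+t/24\big)\longrightarrow\A(x/2),\qquad t\to\infty .
\end{equation}
The limit is the \emph{Airy$_1$ process} \cite{Sas,BFPS}. It is also the limit
of flat TASEP and of point-to-line exponential last passage percolation. To
define it, put
\[
g_d(r)=\frac{e^{-r^2/(4d)}}{\sqrt{4\pi d}}\quad(d>0),\qquad
k_d(r)=\Ai(r+d^2)\,e^{-dr-2d^3/3}\quad(d\in\R).
\]
Then, for $u_1<\dots<u_n$,
\begin{equation}\label{E:def}
\begin{gathered}
\P\big(\A(u_j)\le s_j,\ 1\le j\le n\big)=\det(I-K)_{\bigoplus_jL^2(s_j,\infty)},\\
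K_{ij}(x,y)=k_{u_i-u_j}(x+y)-g_{u_j-u_i}(x-y)\,\one_{i<j},
\end{gathered}
\end{equation}
where the determinant is given by its Fredholm series. This paper concerns the
decay of correlations of this stationary process.

The decay of the spatial covariance can be studied for narrow-wedge or flat
data, and at fixed time or in the long-time limit. Exact asymptotics are known
in three of these four cases. For narrow-wedge data they are due to Gu and Pu
\cite{GP} at fixed time, and to Widom \cite{Wid} for the Airy$_2$ limit (see
also \cite{AvM}). For flat data at fixed time, Chen and Jim\'enez \cite{CJ}
proved that
\begin{equation}\label{E:CJ}
\Cov[h(t,x),h(t,0)]\sim\big(\E\,e^{-h(t,0)}\big)^2\,
\frac{2t^{3/2}}{\sqrt\pi\,x^2}\,e^{-x^2/(4t)},\qquad x\to\infty .
\end{equation}
The fourth case is the Airy$_1$ process. Its super-exponential decorrelation was
observed numerically in \cite{BFP}. Basu, Busani and Ferrari \cite{BBF} later
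showed that
\begin{equation}\label{E:BBF}
e^{-cu\log u}\le e^{\frac43u^3}\Cov[\A(u),\A(0)]\le e^{c'u^2}
\end{equation}
for large $u$. More recently, Chen and Pu \cite{CP} gave a cubic-exponential
upper bound at two different times, and Gu, Quastel and Xian \cite{GQX} studied
the covariance in connection with coalescence in the directed landscape. We are
not aware of an improvement of \eqref{E:BBF}. Our main result,
Theorem~\ref{T:main}, settles the fourth case.

Let $q$ be the Hastings--McLeod solution of $q''=rq+2q^3$, with $q\sim\Ai$ at
$+\infty$. By \cite{FS,TW},
\begin{equation}\label{E:F}
F(s)\coloneqq\P(\A(0)\le s)=F_{\mathrm{GOE}}(2s)
=\exp\Big(-\frac12\int_{2s}^\infty\big[q(r)+(r-2s)q(r)^2\big]\ud r\Big).
\end{equation}
We will use the functions
\begin{equation}\label{E:functions}
\sigma=\frac{2F'}{F},\qquad
\phi(s)=\exp\Big(\int_{2s}^\infty q\Big),\qquad
\psi(s)=\phi(s)\int_{-\infty}^s\phi^{-2},\qquad
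\chi(s)=\int_{-\infty}^s\psi^2 .
\end{equation}

\begin{theorem}[Airy$_1$ covariance asymptotic]\label{T:main}
As $u\to\infty$,
\begin{equation}\label{E:main1}
\Cov[\A(u),\A(0)]=\frac{e^{-\frac43u^3}}{16\pi u^4}
\Big(\int_\R F(s)\psi(s)e^{-2us}\ud s\Big)^2\big(1+O(u^{-3/4})\big).
\end{equation}
Explicitly, with $C_*=2^{-67/12}e^{9/2+\zeta'(-1)}$ and $\zeta$ the Riemann zeta
function,
\begin{equation}\label{E:main2}
\Cov[\A(u),\A(0)]=\frac{C_*+O(u^{-3/4})}{(2u)^{81/16}}
\exp\Big(-\frac43u^3+\frac43(2u)^{3/2}-4(2u)^{3/4}\Big).
\end{equation}
\end{theorem}

Thus neither bound in \eqref{E:BBF} is sharp. For the KPZ equation we obtain the
counterpart of \eqref{E:CJ} in which $t\to\infty$ first. We make no claim about
joint limits in $t$ and $x$.

\begin{corollary}[Flat KPZ at large times]\label{C:kpz}
For the solution of \eqref{E:kpz}, as $x\to\infty$,
\[
\lim_{t\to\infty}t^{-2/3}\Cov[h(t,t^{2/3}x),h(t,0)]\sim
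C_*\,x^{-81/16}\exp\Big(-\frac{x^3}{6}+\frac43x^{3/2}-4x^{3/4}\Big).
\]
\end{corollary}

Formulas \eqref{E:CJ} and \eqref{E:main1} have the same shape: an explicit
decaying factor multiplies the square of a one-point quantity that weights low
heights exponentially. Up to a factor $e^{O(u^{3/4})}$, the square in
\eqref{E:main1} equals $(\E\,e^{-2u\A(0)})^2$; see Lemma~\ref{L:laplace}. In
\eqref{E:CJ} the order of the negative moment is fixed, so it contributes a
constant. Here the order grows with the distance, and the covariance is carried
by heights close to $-\sqrt{2u}$.

\begin{remark}[Method and main obstacle]
As in the lower bound of \cite{BBF}, we start from Hoeffding's formula and
\eqref{E:def}. The obstacle is that the relevant levels $s$ tend to $-\infty$.
There the diagonal blocks of $I-K$ are almost singular, while the leading
correction to independence carries the very small factor $\psi(s_1)\psi(s_2)$.
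Norm bounds on the resolvents cannot detect this factor. We instead remove the
diagonal blocks exactly, using the Marchenko transformation operator \cite{Mar}.
The blocks above the diagonal then become, up to sign, the heat kernel of
$H=-\partial_s^2-2(\log F)''$. This kernel is positive, and its long-time
behavior is governed by the zero-energy solution $\psi$.

The use of inverse scattering for such determinants goes back to Dyson
\cite{Dys}. The potential of $H$ is, up to scaling, the self-similar KdV
solution that appears in the work of Quastel and Remenik \cite{QR}. The constant
$C_*$ relies on the tail asymptotics of Baik, Buckingham and DiFranco
\cite{BBD}.
\end{remark}

The method also gives the joint law. For the Airy$_2$ process, Widom \cite{Wid}
showed that the leading correction to independence is
$F_{\mathrm{GUE}}'(s_1)F_{\mathrm{GUE}}'(s_2)u^{-2}$. The flat analogue is the
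following.

\begin{theorem}[Two-point distribution]\label{T:law}
Fix $A>0$. As $u\to\infty$, uniformly for $s_1,s_2\in[-A\sqrt u,A]$,
\begin{multline*}
\frac{\P(\A(0)\le s_1,\ \A(u)\le s_2)}{F(s_1)F(s_2)}-1\\
=\frac{\psi(s_1)\psi(s_2)}{16\pi u^4}\,E_u(s_1,s_2)\,
e^{-\frac43u^3-2u(s_1+s_2)}\big(1+O(u^{-3/4})\big),
\end{multline*}
where
\begin{equation}\label{E:E}
E_u(x,y)\coloneqq\exp\Big(\frac{\sigma(x)+\sigma(y)-(x+y)^2}{4u}\Big).
\end{equation}
In particular, $E_u(s_1,s_2)$ may be replaced by $1$ when $s_1,s_2$ are fixed.
\end{theorem}

Finally, we treat correlations of all orders. The joint cumulant is the
following sum over partitions $\mathcal P$ of $\{1,\dots,n\}$:
\begin{equation}\label{E:cum}
\cum[X_1,\dots,X_n]=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!
\prod_{S\in\mathcal P}\E\prod_{j\in S}X_j .
\end{equation}

\begin{theorem}[Joint cumulants]\label{T:cum}
Fix $n\ge2$ and $\Lambda\ge1$, and suppose that
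$d_l\coloneqq u_{l+1}-u_l\in[u,\Lambda u]$ for $1\le l<n$. Set $d_0=d_n=0$ and
$\theta_j=2(d_{j-1}+d_j)$. Let $w_1=w_n=F\psi$, and $w_j=F\chi$ for $1<j<n$.
Then, as $u\to\infty$,
\begin{multline}\label{E:cum-goal}
(-1)^n\cum[\A(u_1),\dots,\A(u_n)]=\big(1+O(u^{-3/4})\big)
\prod_{j=1}^n\frac1{\theta_j}\int_\R w_j(s)e^{-\theta_js}\ud s\\
\times\prod_{l=1}^{n-1}\frac{1}{4\pi d_l^2}
\exp\Big(-\frac43d_l^3+\frac{(\sqrt{\theta_l}-\sqrt{\theta_{l+1}})^2}{4d_l}\Big).
\end{multline}
\end{theorem}

\paragraph{Organization of the paper.}
Section~\ref{S:marchenko} proves the factorization of \eqref{E:def} and
estimates the blocks below the diagonal. Section~\ref{S:tails} collects
one-point estimates; these do not rely on the lemmas or the proposition of
Section~\ref{S:marchenko}. Section~\ref{S:heat} analyzes the heat kernel of $H$.
The results stated above are proved in Section~\ref{S:decay}. Throughout, $c$
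and $C$ are positive constants that may depend on fixed parameters such as $n$,
$\Lambda$ and $A$.

\section{Marchenko representation and basic bounds}\label{S:marchenko}

Hastings and McLeod \cite{HM} proved that $q>0$ and $q'<0$. With $W(s)=2q(2s)$,
formula \eqref{E:F} gives
\begin{equation}\label{E:V}
\sigma(s)=W(s)+\int_s^\infty W^2,\qquad V\coloneqq-\sigma'=W^2-W'>0 .
\end{equation}
In particular, $\sigma$ and $\phi$ are positive and decreasing. Let
$H=-\partial^2+V$. Since $\phi'=-W\phi$,
\begin{equation}\label{E:zero}
H\phi=H\psi=0,\qquad \psi'\phi-\psi\phi'=1 .
\end{equation}
As an operator on $L^2(\R)$, $H$ is nonnegative and essentially self-adjoint on
$C_c^\infty(\R)$. We write $\p_d(x,y)$ for the kernel of $e^{-dH}$. By the
Feynman--Kac formula,
\begin{equation}\label{E:p-bound}
0\le\p_d(x,y)\le g_d(x-y).
\end{equation}

\subsection{The transformation operator}

Let $B$ be the operator with kernel $\Ai(x+y)$, and let $B_s$ be its compression
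to $L^2(s,\infty)$. Since $\det(I-B_s)=F(s)>0$, the Marchenko equation
\begin{equation}\label{E:marchenko}
N(s,y)=\Ai(s+y)+\int_s^\infty N(s,z)\Ai(z+y)\ud z
\end{equation}
has a unique solution $N(s,\cdot)\in L^2(s,\infty)$. The right-hand side extends
it to all $y\in\R$.

After a translation to $L^2(0,\infty)$, the operator $B_s$ is smooth in $s$, and
it tends to zero with all its derivatives as $s\to+\infty$. Hence $N$ is smooth.
By \eqref{E:marchenko}, $N$ and each of its derivatives are
$O(e^{-c(s+y)_+^{3/2}})$ on every quadrant $s,y\ge s_0$. The standard formula
for the derivative of a Fredholm determinant in the endpoint gives
\[
N(s,s)=(\log F)'(s)=\sigma(s)/2 .
\]
Define
\[
(Uf)(x)=f(x)+\int_x^\infty N(x,y)f(y)\ud y,\qquad
(U^*f)(y)=f(y)+\int_{-\infty}^yN(x,y)f(x)\ud x .
\]
The value $Uf(x)$ depends only on the restriction of $f$ to $[x,\infty)$, and
$U^*$ preserves functions supported in $[s,\infty)$. We write $U_s$ and $U_s^*$
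for the induced operators on $L^2(s,\infty)$. The next lemma is classical
inverse scattering theory; we include the short proof.

\begin{lemma}[Transformation operator]\label{L:U}
\begin{enumerate}
\item[(i)] If $f\in C^2(\R)$ and $f,f',f''$ grow at most exponentially, then
$HUf=-Uf''$.
\item[(ii)] $N(s,y)\ge0$ for $y\ge s$, and $U1=\phi$.
\item[(iii)] $U_s(I-B_s)U_s^*=I$ for every $s\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $\Box=\partial_s^2-\partial_y^2$ to \eqref{E:marchenko} and integrate by
parts twice in $z$. The boundary terms add up to
$-2\frac{\mathrm d}{\mathrm ds}[N(s,s)]\Ai(s+y)$, so
\[
\Box N(s,y)=V(s)\Ai(s+y)+\int_s^\infty\Box N(s,z)\Ai(z+y)\ud z .
\]
Uniqueness in \eqref{E:marchenko} gives $\Box N=V(s)N$. The same integration by
parts yields
\[
(Uf)''(s)-Uf''(s)=V(s)f(s)+\int_s^\infty\Box N(s,y)f(y)\ud y=V(s)Uf(s),
\]
which is (i).

For (ii), let $\nu(a,b)=N(a-b,a+b)$ for $b\ge0$. Then
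$\partial_a\partial_b\nu=-V(a-b)\nu$, and therefore
\[
\nu(a,b)=\frac{\sigma(a)}2+\int_0^b\int_a^\infty V(a'-b')\,\nu(a',b')\ud a'\ud b' .
\]
On bounded functions on $\{a\ge a_0,\ 0\le b\le b_0\}$, this is a Volterra
equation in $b$ with nonnegative kernel and source. Iteration gives $\nu\ge0$.
Next, $U1$ solves $Hf=0$ and tends to $1$ at $+\infty$. Since $\phi\to1$ and
$\psi\to\infty$ there, \eqref{E:zero} forces $U1=\phi$.

For (iii), note that $U_sB_s$ has kernel $N(x,y)$, by \eqref{E:marchenko}. Thus
$U_s(I-B_s)-I$ has kernel $-N(x,y)\one_{y<x}$. The kernel of $U_s^*-I$ is also
supported in $\{y\le x\}$. Hence $U_s(I-B_s)U_s^*-I$ is a Hilbert--Schmidt
operator with kernel supported in $\{y\le x\}$. It is symmetric, so it vanishes.
\end{proof}

\subsection{Factorization of the joint law}

For $d>0$, let $M_d(x,y)$ be the symmetric kernel obtained by applying $U$ to
$k_d(x+y)$ in both variables. Given $u_1<\dots<u_n$ and $s_1,\dots,s_n$, define
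the block operator $L$ on $\bigoplus_jL^2((s_j,\infty),e^{2jx}\mathrm dx)$ by
the following kernels, taken with respect to Lebesgue measure:
\begin{equation}\label{E:L}
L_{ij}=\begin{cases}-\p_{u_j-u_i},&i<j,\\ 0,&i=j,\\ M_{u_i-u_j},&i>j.\end{cases}
\end{equation}
For $S\subset\{1,\dots,n\}$, put $L_S=(L_{ij})_{i,j\in S}$.

\begin{proposition}[Factorized joint law]\label{P:factor}
The operator $L$ is trace class, and for every $S$,
\[
\P\big(\A(u_j)\le s_j,\ j\in S\big)=\det(I-L_S)\prod_{j\in S}F(s_j).
\]
\end{proposition}

\begin{proof}
On its quadrant, the kernel $e^{ix}K_{ij}(x,y)e^{-jy}$ is the restriction of a
Schwartz function on $\R^2$. (Here and below, $i$ is an index and $\ii$ is the
imaginary unit.) So $K$ is trace class on the weighted space, and its
determinant there is the series \eqref{E:def}.

On the weighted spaces, $U_s-I$ and $U_s^*-I$ are still Hilbert--Schmidt
Volterra operators, so $U_s$ and $U_s^*$ are invertible. By
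Lemma~\ref{L:U}(iii), $(I-B_s)^{-1}=U_s^*U_s$. Factor the diagonal blocks
$I-B_{s_j}$ out of the determinant, and use $\det(I-XY)=\det(I-YX)$. This gives
the asserted formula with zero diagonal blocks and with off-diagonal blocks
$U_{s_i}K_{ij}U_{s_j}^*$. For $i>j$ these equal $M_{u_i-u_j}$ by definition.

Let $i<j$ and $d=u_j-u_i$. Since $k_{-d}=g_d*\Ai$, we have
$K_{ij}f=-g_d*(I-B)f$. Fix $\varphi\in C_c^\infty(\R)$, and set
\[
f=(I-B)U^*\varphi,\qquad v(d,\cdot)=U(g_d*f).
\]
The function $f$ is bounded and continuous, and $v$ is continuous up to $d=0$.
By Lemma~\ref{L:U}(i), $\partial_dv=-Hv$. By (iii), applied with $s$ arbitrarily
negative, $v(0,\cdot)=\varphi$. By (ii) and Lemma~\ref{L:tails} below,
\[
|v(d,x)|\le\|f\|_\infty\,\phi(x)\le Ce^{C|x|^{3/2}} .
\]
This growth is slower than $e^{ax^2}$ for every $a>0$, so the Feynman--Kac
uniqueness theorem \cite[Theorem~4.4.2]{KS} gives $v(d,\cdot)=e^{-dH}\varphi$.
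Hence $UK_{ij}U^*$ has kernel $-\p_d$.
\end{proof}

\subsection{Bounds on the kernel $M_d$}

For $\theta\in\mathbb C$, define the Jost solution
\begin{equation}\label{E:jost}
f_\theta(x)=U[e^{-\theta\,\cdot}](x)=e^{-\theta x}m_\theta(x),\qquad
m_\theta(x)=1+\int_0^\infty N(x,x+r)e^{-\theta r}\ud r .
\end{equation}
It is entire in $\theta$, and $m_\theta\to1$, $m_\theta'\to0$ at $+\infty$. By
Lemma~\ref{L:U}, $Hf_\theta=-\theta^2f_\theta$ and $f_0=\phi$.

\begin{lemma}[Saddle-point estimate]\label{L:M}
For all $d\ge1$ and $x,y\in\R$,
\begin{equation}\label{E:M-bound}
|M_d(x,y)|\le\exp\Big(-\frac43d^3-2d(x+y)+\frac{\sigma(x)+\sigma(y)}{4d}\Big).
\end{equation}
For fixed $A>0$, uniformly for $|x|,|y|\le A\sqrt d$ as $d\to\infty$,
\begin{equation}\label{E:M-asymp}
M_d(x,y)=\frac{e^{-\frac43d^3-2d(x+y)}}{\sqrt{4\pi d}}\,E_d(x,y)\big(1+O(d^{-3/2})\big).
\end{equation}
\end{lemma}

\begin{proof}
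First let $\theta>0$. From $m_\theta''-2\theta m_\theta'=Vm_\theta$ we get
\[
-m_\theta'(x)=\int_x^\infty e^{-2\theta(y-x)}V(y)m_\theta(y)\ud y .
\]
So $m_\theta$ is decreasing, and $\rho=-m_\theta'/m_\theta$ satisfies
$0\le\rho(x)\le(2\theta)^{-1}\sup_{y\ge x}V(y)$. Integrating the Riccati
equation $\rho^2-\rho'+2\theta\rho=V$ over $(x,\infty)$ gives
\begin{equation}\label{E:riccati}
2\theta\log m_\theta(x)=\sigma(x)-\rho(x)-\int_x^\infty\rho^2\ \le\ \sigma(x).
\end{equation}
Take $\theta=2d$ and $x\ge-A\sqrt d$. By Lemma~\ref{L:tails}, $\sigma(x)=O(d)$
and $\sup_{y\ge x}\rho(y)=O(d^{-1/2})$. Also
$\int_x^\infty\rho=\log m_{2d}(x)=O(1)$. Hence
\begin{equation}\label{E:m}
m_{2d}(x)=e^{\sigma(x)/(4d)}\big(1+O(d^{-3/2})\big).
\end{equation}
Moreover, since $N\ge0$ in \eqref{E:jost}, for all real $\eta$ and $x$,
\begin{equation}\label{E:m-complex}
|m_{2d+\ii\eta}(x)|\le m_{2d}(x),\qquad
|m_{2d+\ii\eta}(x)-m_{2d}(x)|\le\frac{|\eta|}{d}\,m_d(x).
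\end{equation}

The contour integral for $\Ai$ gives
$k_d(r)=\frac1{2\pi\ii}\int_{2d+\ii\R}e^{\theta^3/3-d\theta^2-\theta r}\ud\theta$.
Applying $U$ in both variables,
\[
M_d(x,y)=e^{-\frac43d^3-2d(x+y)}\int_\R
e^{-d\eta^2-\ii\eta^3/3-\ii\eta(x+y)}\,m_{2d+\ii\eta}(x)\,m_{2d+\ii\eta}(y)\,
\frac{\mathrm d\eta}{2\pi}.
\]
Now \eqref{E:M-bound} follows from \eqref{E:riccati} and \eqref{E:m-complex}.

For $|x|,|y|\le A\sqrt d$, the functions $m_d$ and $m_{2d}$ are bounded at $x$
and $y$. Replacing $e^{-\ii\eta^3/3}$ by $1$ and $m_{2d+\ii\eta}$ by $m_{2d}$
therefore changes the integral by $O(d^{-2})$. What remains is
$m_{2d}(x)m_{2d}(y)g_d(x+y)$, which is at least $cd^{-1/2}$. Together with
\eqref{E:m}, this proves \eqref{E:M-asymp}.
\end{proof}

\section{Tail and exponential-moment estimates}\label{S:tails}

We use the following known asymptotics as $r\to-\infty$; see
\cite[Section~1]{BBD}:
\begin{equation}\label{E:BBD}
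\begin{gathered}
q(r)=\sqrt{|r|/2}\,\big(1+O(|r|^{-3})\big),\qquad
\int_r^\infty q=\frac{\sqrt2}{3}|r|^{3/2}+\frac{\log2}{2}+O(|r|^{-3/2}),\\
F_{\mathrm{GOE}}(r)=2^{-11/48}e^{\zeta'(-1)/2}\,|r|^{-1/16}
\exp\Big(-\frac{|r|^3}{24}-\frac{|r|^{3/2}}{3\sqrt2}\Big)\big(1+O(|r|^{-3/2})\big).
\end{gathered}
\end{equation}

\begin{lemma}[One-point tails]\label{L:tails}
As $a\to\infty$, the following hold with relative error $O(a^{-3/2})$:
\begin{align*}
F(-a)&\sim2^{-7/24}e^{\zeta'(-1)/2}a^{-1/16}e^{-\frac13a^3-\frac23a^{3/2}},
&\phi(-a)&\sim\sqrt2\,e^{\frac43a^{3/2}},\\
\psi(-a)&\sim2^{-5/2}a^{-1/2}e^{-\frac43a^{3/2}},
&\chi(-a)&\sim\frac{\psi(-a)^2}{4\sqrt a}.
\end{align*}
In addition, $V(-a)=4a+O(1)$ and $\sigma(-a)=2a^2+O(\sqrt a)$. For fixed $A$,
\begin{equation}\label{E:logder}
\frac{|\psi'(s)|}{\psi(s)}+\frac{\psi(s)^2}{\chi(s)}\le C(1+|s|)^{1/2},\qquad s\le A .
\end{equation}
As $s\to+\infty$, the functions $V$, $\sigma$ and $1-F$ are $O(e^{-cs^{3/2}})$,
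while $\psi$ and $\chi$ grow polynomially.
\end{lemma}

\begin{proof}
The formulas for $F$ and $\phi$ are \eqref{E:BBD} with $r=-2a$. Since
$q''=q(r+2q^2)=O(|r|^{-3/2})$, we have
\[
q'(r)=q(r+1)-q(r)+O(|r|^{-3/2})=O(|r|^{-1/2}).
\]
Thus $W(-a)=2\sqrt a\,(1+O(a^{-3}))$ and $W'(-a)=O(a^{-1/2})$, and \eqref{E:V}
gives the estimates for $V$ and $\sigma$. As $(\phi^{-2})'=2W\phi^{-2}$,
integration by parts gives
\[
\int_{-\infty}^s\phi^{-2}=\frac{\phi(s)^{-2}}{2W(s)}
+\int_{-\infty}^s\frac{W'}{2W^2}\,\phi^{-2}.
\]
Here $W'/W^2=O(|s|^{-3/2})$ on $(-\infty,s]$, which yields the formula for
$\psi$. Integrating its square yields the formula for $\chi$. The bound
\eqref{E:logder} follows from these formulas and
$\psi'/\psi=-W+1/(\phi\psi)$. The statements at $+\infty$ follow from
$q\sim\Ai$ and the equation for $q$.
\end{proof}

\begin{lemma}[Negative exponential moments]\label{L:laplace}
Let $w>0$ be continuous on $\R$, with at most polynomial growth at $+\infty$.
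Assume that, for some $\alpha,\beta\ge0$ and $\gamma>0$,
\[
w(-a)=\gamma\,a^{-\alpha}e^{-\frac13a^3-\beta a^{3/2}}\big(1+O(a^{-3/2})\big),
\qquad a\to\infty .
\]
Then, as $\theta\to\infty$,
\begin{equation}\label{E:laplace}
\int_\R w(s)e^{-\theta s}\ud s=\gamma\sqrt\pi\,\theta^{-\frac\alpha2-\frac14}
\exp\Big(\frac23\theta^{3/2}-\beta\theta^{3/4}+\frac9{16}\beta^2\Big)
\big(1+O(\theta^{-3/4})\big).
\end{equation}
The part of this integral outside $I_\theta\coloneqq[-2\sqrt\theta,0]$ is
$O(1)$, and
\begin{equation}\label{E:conc}
\int_{I_\theta}|s+\sqrt\theta|\,w(s)e^{-\theta s}\ud s
\le C\theta^{-1/4}\int_{I_\theta}w(s)e^{-\theta s}\ud s .
\end{equation}
\end{lemma}

\begin{proof}
Write $s=-a$. For $a\ge2\sqrt\theta$ we have $\theta a-a^3/3\le-a^3/12$. The
range $s\ge0$ also contributes $O(1)$. On $I_\theta$, put
$\varepsilon=\theta^{-3/4}$ and $a=\sqrt\theta\,(1+\varepsilon\tau)$, so that
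$|\varepsilon\tau|\le1$ and $\mathrm da=\theta^{-1/4}\mathrm d\tau$. Then
\[
\theta a-\frac{a^3}3=\frac23\theta^{3/2}-\tau^2-\frac{\varepsilon\tau^3}{3},
\qquad a^{3/2}=\theta^{3/4}+\frac32\tau+O(\varepsilon\tau^2).
\]
Divide the integrand by $\exp(\frac23\theta^{3/2}-\beta\theta^{3/4})$. For
$|\tau|\le\varepsilon^{-1/3}$ the result is
\[
\gamma\,\theta^{-\alpha/2}e^{-\tau^2-\frac32\beta\tau}
\big(1+O(\varepsilon(1+|\tau|^3))\big).
\]
On the rest of $I_\theta$ it is at most $Ce^{-\tau^2/2}$. Gaussian integration
gives \eqref{E:laplace} and \eqref{E:conc}.
\end{proof}

By Lemma~\ref{L:tails}, this applies to $F$, $F\psi$ and $F\chi$, with
$\beta=\frac23$, $2$ and $\frac{10}3$ respectively. The case $w=F$ describes
$\E\,e^{-\theta\A(0)}=\theta\int_\R F(s)e^{-\theta s}\ud s$.

\section{Long-time behavior of the heat kernel}\label{S:heat}

The potential $V$ vanishes at $+\infty$ and grows linearly at $-\infty$, so it
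acts as a soft absorbing wall. We need the heat kernel with a small
\emph{relative} error at points as far as $\sqrt d$ inside this wall.

\begin{lemma}[Heat kernel inside the wall]\label{L:heat}
Fix $A>0$. As $d\to\infty$, uniformly for $x,y\in[-A\sqrt d,A]$,
\[
\p_d(x,y)=\frac{\psi(x)\psi(y)}{\sqrt{4\pi}\,d^{3/2}}\big(1+O(d^{-3/4})\big).
\]
\end{lemma}

\begin{proof}
We proceed in three steps.

\paragraph{Step I: solutions of small energy.}
By \eqref{E:V} and Lemma~\ref{L:tails}, there is $c_1>0$ such that
$V(x)\ge2c_1(1+|x|)$ for $x\le0$. The Dirichlet restriction of $H$ to
$(-\infty,0)$ therefore has spectrum in $[2c_1,\infty)$. For complex
$|\lambda|<2c_1$, it follows that $Hf=\lambda f$ has a unique solution
$\psi_\lambda$ that is square integrable at $-\infty$ and satisfies
$\psi_\lambda(0)=\psi(0)$. This solution is analytic in $\lambda$, and
$\psi_0=\psi$.

For $0\le\lambda\le c_1$ and $y\le x\le0$, the maximum principle gives
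\[
0<\psi_\lambda(y)\le\psi_\lambda(x)\exp\big(-\sqrt{c_1(1+|x|)}\,(x-y)\big).
\]
On this half-line $\psi_\lambda$ is convex, so $\psi_\lambda'\to0$ at $-\infty$.
Integrating
$(\psi_\lambda'\psi-\psi_\lambda\psi')'=-\lambda\psi_\lambda\psi$, we obtain
\[
\Big|\Big(\log\frac{\psi_\lambda}{\psi}\Big)'(x)\Big|
=\lambda\int_{-\infty}^x\frac{\psi_\lambda(y)\psi(y)}{\psi_\lambda(x)\psi(x)}\ud y
\le\frac{C\lambda}{(1+|x|)^{1/2}},\qquad x\le0 .
\]
On $[0,A]$ we use analyticity in $\lambda$ instead. Thus, for some $k_0>0$,
\begin{equation}\label{E:psi-lambda}
\Big|\log\frac{\psi_{k^2}(x)}{\psi(x)}\Big|\le Ck^2(1+|x|)^{1/2},
\qquad x\le A,\quad 0\le k\le k_0 .
\end{equation}

\paragraph{Step II: the spectral measure near zero.}
Let $\omega(\theta)=\psi_{-\theta^2}'f_\theta-\psi_{-\theta^2}f_\theta'$. This
Wronskian is analytic near $0$, and $\omega(0)=1$ by \eqref{E:zero}. Decrease
$k_0$ so that $\omega$ is analytic and nonzero on $|\theta|\le2k_0$. For such
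$\theta$ with $\operatorname{Re}\theta>0$, the resolvent kernel is
\[
(H+\theta^2)^{-1}(x,y)=\frac{\psi_{-\theta^2}(x)f_\theta(y)}{\omega(\theta)},
\qquad x\le y .
\]
It is continuous up to $\operatorname{Re}\theta=0$, including $\theta=0$. So the
spectrum of $H$ in $[0,k_0^2]$ is absolutely continuous. For $0<k\le k_0$, the
solutions $f_{\pm\ii k}$ are complex conjugates, and a comparison of Wronskians
gives
\[
2\ii k\,\psi_{k^2}=\omega(\ii k)f_{-\ii k}-\omega(-\ii k)f_{\ii k}.
\]
By Stone's formula, the spectral density at $\lambda=k^2$ is therefore
\[
\frac1\pi\operatorname{Im}\frac{\psi_{k^2}(x)f_{-\ii k}(y)}{\omega(-\ii k)}
=\frac{k\,\psi_{k^2}(x)\psi_{k^2}(y)}{\pi|\omega(\ii k)|^2}.
\]
The rest of the spectrum contributes
$\langle\p_1(x,\cdot),e^{-(d-2)H}\one_{H>k_0^2}\,\p_1(y,\cdot)\rangle$ to
$\p_d(x,y)$. By \eqref{E:p-bound}, this is $O(e^{-k_0^2d})$ uniformly in $x$ and
$y$. Hence
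\begin{equation}\label{E:spectral}
\p_d(x,y)=\frac2\pi\int_0^{k_0}e^{-dk^2}\,
\frac{\psi_{k^2}(x)\psi_{k^2}(y)}{|\omega(\ii k)|^2}\,k^2\ud k+O(e^{-k_0^2d}).
\end{equation}

\paragraph{Step III: conclusion.}
The function $|\omega(\ii k)|^2=\omega(\ii k)\omega(-\ii k)$ is even in $k$, so
it equals $1+O(k^2)$. By \eqref{E:psi-lambda}, for $x,y\in[-A\sqrt d,A]$ the
quotient in \eqref{E:spectral} is $\psi(x)\psi(y)\exp(O(k^2d^{1/4}))$. Since
\[
\frac2\pi\int_0^\infty e^{-dk^2}k^2\ud k=\frac1{\sqrt{4\pi}\,d^{3/2}},
\]
replacing $d$ by $d+O(d^{1/4})$ produces a relative error $O(d^{-3/4})$. The
remainder in \eqref{E:spectral} is negligible, because
$\psi(x)\psi(y)\ge e^{-Cd^{3/4}}$ by Lemma~\ref{L:tails}.
\end{proof}

\section{Spatial decay: lower-tail approach}\label{S:decay}

We work in the setting of Theorem~\ref{T:cum}, with $u$ large. The covariance is
the case $n=2$. For $\bs=(s_1,\dots,s_n)$, put
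\[
\mathfrak c(\bs)=\cum\big[\one_{\A(u_1)\le s_1},\dots,\one_{\A(u_n)\le s_n}\big],
\qquad \mathcal E=\exp\Big(-\frac43\sum_{l=1}^{n-1}d_l^3\Big).
\]
Cumulants are multilinear, and $X=\int_\R(\one_{s\ge0}-\one_{X\le s})\ud s$.
Since $\A(0)$ has all moments, Fubini's theorem gives Hoeffding's formula:
\begin{equation}\label{E:hoeffding}
(-1)^n\cum[\A(u_1),\dots,\A(u_n)]=\int_{\R^n}\mathfrak c(\bs)\ud\bs .
\end{equation}

\subsection{Reduction to loops}

For $1\le i<j\le n$, define
\begin{align*}
\Pi_{ij}(y_i,y_j)&=\int\prod_{l=i}^{j-1}\p_{d_l}(y_l,y_{l+1})
\prod_{i<l<j}\one_{y_l\le s_l}\ud y_l,\\
T_{ij}(\bs)&=\int\Pi_{ij}(x_i,x_j)\prod_{l=i}^{j-1}M_{d_l}(x_l,x_{l+1})
\prod_{l=i}^{j}\one_{x_l>s_l}\ud x_l .
\end{align*}
Note that $0\le\Pi_{ij}\le\p_{u_j-u_i}\le1$. Let
\begin{equation}\label{E:T}
\mathcal T(\bs)=\sum_{m\ge1}\ \sum_{1=i_0<\dots<i_m=n}
T_{i_0i_1}(\bs)\cdots T_{i_{m-1}i_m}(\bs).
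\end{equation}
For $n=2$ this is simply
$\int_{s_1}^\infty\int_{s_2}^\infty\p_{d_1}(x,y)M_{d_1}(x,y)\ud y\ud x$. By
\eqref{E:M-bound} and the monotonicity of $\sigma$,
\begin{equation}\label{E:T-bound}
|\mathcal T(\bs)|\le C\,\mathcal E\prod_{j=1}^n
\exp\Big(-\theta_js_j+\frac{\sigma(s_j)}{2u}\Big),\qquad\bs\in\R^n .
\end{equation}

\begin{lemma}[Loop reduction]\label{L:loops}
Fix $A>0$. Uniformly for $\bs\in[-Au,\infty)^n$,
\[
\mathfrak c(\bs)=\Big(\mathcal T(\bs)+O\big(\mathcal E\,e^{-u^3/2}\big)\Big)
\prod_{j=1}^nF(s_j).
\]
\end{lemma}

\begin{proof}
Conjugate $L$ so that it acts on unweighted spaces, with kernels
\[
e^{i(x+u^2)}L_{ij}(x,y)e^{-j(y+u^2)} .
\]
This changes no determinant or trace. By \eqref{E:p-bound}, the blocks with
$i<j$ now have Hilbert--Schmidt norm at most $e^{-u^2+Cu}\le1$. By
\eqref{E:M-bound} and $\sigma(-Au)=O(u^2)$, those with $i>j$ have norm at most
$\exp(-\frac43(u_i-u_j)^3+C_0u^2)$, for some constant $C_0$.

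For $z=(z_0,\dots,z_{n-1})\in\mathbb C^n$, form $L(z)$ as follows. Multiply
$L_{l+1,l}$ by $z_l$, and for $i\ge j+2$ multiply $L_{ij}$ by
$z_0z_jz_{j+1}\cdots z_{i-1}$. Put
\[
D_S(z)=\det(I-L_S(z)),\qquad
Q(z)=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!
\prod_{S\in\mathcal P}D_S(z).
\]
By Proposition~\ref{P:factor} and \eqref{E:cum},
$\mathfrak c(\bs)=Q(1,\dots,1)\prod_jF(s_j)$.

Let $R_0=e^{u^3}$ and $R_l=\exp(\frac43d_l^3-C_0u^2)$ for $l\ge1$. For large $u$
we have $R_l\ge R_0$. If $i\ge j+2$, then
$(u_i-u_j)^3\ge\sum_{l=j}^{i-1}d_l^3+6u^3$. Hence every block of $L(z)$ has
Hilbert--Schmidt norm at most $1$ on the polydisc
$\{|z_l|\le R_l,\ 0\le l<n\}$. A trace-class operator $X$ of trace zero
satisfies $|\det(I-X)|\le\exp(\frac12\|X\|_{\mathrm{HS}}^2)$. So $|Q|\le C$ on
this polydisc.

Suppose that $z_l=0$ for some $l\ge1$. Then $L(z)$ is block triangular, and
\[
D_S=D_{S\cap[1,l]}\,D_{S\cap[l+1,n]}\qquad\text{for all }S .
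\]
It follows that $Q=0$, by the algebraic identity that makes the joint cumulant
of two independent groups vanish. Thus $Q(z)/(z_1\cdots z_{n-1})$ is entire. By
the maximum principle, it is bounded on the polydisc by
$C/(R_1\cdots R_{n-1})\le\mathcal Ee^{Cu^2}$. Cauchy's estimate now shows that
$Q(1,\dots,1)$ differs from the coefficient of $z_1\cdots z_{n-1}$ in $Q$ by
$O(\mathcal Ee^{Cu^2-u^3})$.

It remains to show that this coefficient is $\mathcal T(\bs)$. We compute modulo
$z_0,z_1^2,\dots,z_{n-1}^2$. Since $L(0)$ is nilpotent, for small $z$ we have
\[
\log D_S(z)=-\sum_{m\ge2}\frac1m\tr L_S(z)^m .
\]
Each trace is a sum over closed walks in $S$. Only those walks survive whose
downward steps have length one and are all distinct. Let $i$ and $j$ be the
minimum and maximum of such a walk. Read from $j$, it descends one step at a
time to $i$, and then climbs back to $j$ through some subset of the intermediate
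indices. In particular, $\{i,\dots,j\}\subset S$.

The $m$ cyclic shifts of the walk are distinct, and they cancel the factor
$1/m$. By \eqref{E:L}, a climb without stops has total sign $+$, and a stop at
$l$ inserts the factor $-\one_{y_l>s_l}$. By the semigroup property, skipping
$l$ amounts to inserting the factor $1$. Summing over the subsets of stops gives
$1-\one_{y_l>s_l}=\one_{y_l\le s_l}$ at each intermediate index. Therefore
\[
\log D_S(z)\equiv\sum_{\substack{i<j\\ \{i,\dots,j\}\subset S}}
z_i\cdots z_{j-1}\,T_{ij}(\bs).
\]
The variable $z_l$ occurs here only if $l,l+1\in S$. So only the one-block
partition contributes to the coefficient of $z_1\cdots z_{n-1}$ in $Q$.
Exponentiating gives \eqref{E:T}.
\end{proof}

\subsection{Loop asymptotics in the lower tail}

\begin{lemma}[Leading loop]\label{L:leading}
Fix $A>0$. Uniformly for $\bs\in[-A\sqrt u,A]^n$,
\[
\mathcal T(\bs)\prod_{j=1}^nF(s_j)=\big(1+O(u^{-3/4})\big)\,\mathcal E
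\prod_{l=1}^{n-1}\frac{E_{d_l}(s_l,s_{l+1})}{4\pi d_l^2}
\prod_{j=1}^n\frac{w_j(s_j)e^{-\theta_js_j}}{\theta_j}.
\]
\end{lemma}

\begin{proof}
We first claim that, for $x,y\in[-A\sqrt u,A+1]$,
\begin{equation}\label{E:Pi}
\Pi_{1n}(x,y)=\big(1+O(u^{-3/4})\big)\,\psi(x)\psi(y)
\prod_{1<l<n}\chi(s_l)\prod_{l=1}^{n-1}\frac1{\sqrt{4\pi}\,d_l^{3/2}} .
\end{equation}
For $n=2$ this is Lemma~\ref{L:heat}. In general, Lemma~\ref{L:tails} shows that
the right-hand side is at least $e^{-C_1u^{3/4}}$ for some $C_1$.

Fix $A'>A$. On the part of the integral where all $y_l\ge-A'\sqrt u$, we apply
Lemma~\ref{L:heat}. This gives \eqref{E:Pi} with $\chi(s_l)-\chi(-A'\sqrt u)$ in
place of $\chi(s_l)$, and $\chi(-A'\sqrt u)/\chi(s_l)\le e^{-cu^{3/4}}$.

For the remaining part, recall that $\phi>0$ and $H\phi=0$. By It\^o's formula
and Fatou's lemma, $e^{-dH}\phi\le\phi$. Since $\phi$ is decreasing, the region
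$y_l<-A'\sqrt u$ contributes at most
\[
\int_{-\infty}^{-A'\sqrt u}\p_{u_l-u_1}(x,y_l)\ud y_l
\le\frac{\phi(-A\sqrt u)}{\phi(-A'\sqrt u)}
\le C\exp\Big(-\frac43\big(A'^{\,3/2}-A^{3/2}\big)u^{3/4}\Big).
\]
This is negligible once $A'$ is large enough, which proves \eqref{E:Pi}.

Next, write $x_j=s_j+r_j$ in $T_{1n}$. The exponential factors in
Lemma~\ref{L:M} multiply to $\mathcal E\prod_je^{-\theta_j(s_j+r_j)}$. By
\eqref{E:M-bound} and $\Pi_{1n}\le1$, the region where some $r_j>1$ contributes
at most $Ce^{-2u}\mathcal E\prod_je^{-\theta_js_j}$. This is negligible, since
$e^{-2u}$ is much smaller than $e^{-C_1u^{3/4}}$.

On $r\in[0,1]^n$ we use \eqref{E:M-asymp} and \eqref{E:Pi}. By
\eqref{E:logder} and $|\sigma'|=V\le C\sqrt u$,
\[
\psi(x_1)\psi(x_n)\prod_lE_{d_l}(x_l,x_{l+1})
=\psi(s_1)\psi(s_n)\prod_lE_{d_l}(s_l,s_{l+1})\,
\exp\Big(O\Big(u^{1/4}\sum_jr_j\Big)\Big).
\]
Each $r_j$-integral thus equals $\theta_j^{-1}(1+O(u^{-3/4}))$. This proves the
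stated formula with $T_{1n}$ in place of $\mathcal T$.

The same computation applies to each $T_{ij}$. In a term of \eqref{E:T} with
$m\ge2$, the only change occurs at the junctions $l\in\{i_1,\dots,i_{m-1}\}$.
There the factor $\chi(s_l)/\theta_l$ is replaced by
$\psi(s_l)^2/(4d_{l-1}d_l)$. By \eqref{E:logder}, each junction multiplies the
result by $O(u^{-3/4})$. These terms are therefore absorbed in the error.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{T:law}]
Apply Lemmas~\ref{L:loops} and~\ref{L:leading} with $n=2$, $d_1=u$ and
$\theta_1=\theta_2=2u$. In the stated range
$\mathcal T(\bs)\ge\mathcal Ee^{-Cu}$, so the error in Lemma~\ref{L:loops} is
negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cum}]
Let $\mathcal M$ be the right-hand side of \eqref{E:cum-goal} without its error
factor. By Lemma~\ref{L:laplace},
\begin{equation}\label{E:size}
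\mathcal M\ge\mathcal E\exp\Big(\frac23\sum_j\theta_j^{3/2}-Cu^{3/4}\Big).
\end{equation}
We split the integral \eqref{E:hoeffding} using the boxes
\[
\Omega=\prod_jI_{\theta_j}\ \subset\ \Omega'=[-Au,u^3]^n .
\]

\paragraph{Step I: outside $\Omega'$.}
Replacing one indicator by its complement only changes the sign of
$\mathfrak c$. So \eqref{E:cum} gives
\[
|\mathfrak c(\bs)|\le C\min_j\min\{F(s_j),1-F(s_j)\}
\le C\prod_j\big[F(s_j)(1-F(s_j))\big]^{1/n}.
\]
By Lemma~\ref{L:tails}, the integral of $|\mathfrak c|$ outside $\Omega'$ is at
most $C(e^{-A^3u^3/(3n)}+e^{-cu^{9/2}})$. We fix $A$ so large that this is
$O(\mathcal Ee^{-u^3})$. On $\Omega'$, Lemma~\ref{L:loops} lets us replace
$\mathfrak c$ by $\mathcal T\prod_jF(s_j)$, at a cost
$O(u^{3n}\mathcal Ee^{-u^3/2})$.

\paragraph{Step II: the region $\Omega'\setminus\Omega$.}
By \eqref{E:T-bound}, the new integrand is at most $C\mathcal E$ times the
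product of the functions $F(s_j)e^{-\theta_js_j+\sigma(s_j)/(2u)}$. At
$s_j=-a\le0$, the $j$-th function is at most
$C\exp(\theta_ja-a^3/3+Ca^2/u)$. For $s_j\ge0$ it is at most
$Ce^{-\theta_js_j}$. Its integral is therefore $O(1)$ outside $I_{\theta_j}$,
and at most $C\sqrt u\exp(\frac23\theta_j^{3/2})$ over $I_{\theta_j}$. In view
of \eqref{E:size}, this region contributes $O(\mathcal Me^{-cu^{3/2}})$.

\paragraph{Step III: the region $\Omega$.}
Here Lemma~\ref{L:leading} applies. Since $\sigma(s)=2s^2+O(u^{1/4})$ on
$I_{\theta_j}$,
\[
E_{d_l}(s_l,s_{l+1})=\exp\Big(\frac{(s_l-s_{l+1})^2}{4d_l}\Big)
\big(1+O(u^{-3/4})\big).
\]
On $\Omega$ the exponential is bounded above and below, and its Lipschitz
constant is $O(u^{-1/2})$. By \eqref{E:conc}, we may replace each $s_j$ in it by
$-\sqrt{\theta_j}$, with a relative error $O(u^{-3/4})$ in the integral. The
integral then factorizes. By Lemma~\ref{L:laplace}, each factor may be extended
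from $I_{\theta_j}$ to $\R$. The result is $\mathcal M(1+O(u^{-3/4}))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Formula \eqref{E:main1} is the case $n=2$ of Theorem~\ref{T:cum}. By
Lemma~\ref{L:tails}, $w=F\psi$ satisfies the hypothesis of
Lemma~\ref{L:laplace} with
\[
\gamma=2^{-67/24}e^{\zeta'(-1)/2},\qquad\alpha=\frac9{16},\qquad\beta=2 .
\]
With $\theta=2u$, the square in \eqref{E:main1} is therefore
\[
\pi\gamma^2e^{9/2}\,\theta^{-17/16}
\exp\Big(\frac43\theta^{3/2}-4\theta^{3/4}\Big)\big(1+O(u^{-3/4})\big).
\]
Dividing by $16\pi u^4=\pi\theta^4$ gives \eqref{E:main2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:kpz}]
By \cite[Theorems~1.2 and~1.4]{CG}, both tails of $t^{-1/3}(h(t,0)+t/24)$ decay
at least exponentially, uniformly in $t\ge1$. Since $h(t,\cdot)$ is stationary,
the covariances converge in \eqref{E:limit}. Now apply \eqref{E:main2} with
$u=x/2$.
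\end{proof}

\end{document}
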